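# Tidal heating without a horizon: trapped radiation and inspirals into black hole mimickers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perfectly reflecting ultracompact object absorbs nothing in a stationary state, and the absence of tidal heating is regarded as one of its clearest signatures. An inspiral, however, is not stationary. We derive a balance law for quasi-circular orbits that keeps the full memory of the radiation trapped inside the photonsphere, and we bound its solutions with backreaction included. Let $A$ be the chirp rate, $T$ the echo delay, and $h$ the share of the flux that a horizon would absorb. We prove that, up to logarithms, the orbit experiences black hole tidal heating whenever $h$ and $\Lambda=h/(T\sqrt A)$ are small and many modes are crossed. This holds however narrow the resonances are, and even if none has time to build up. For a fixed surface pushed inwards, the black hole inspiral is recovered once $T\gg M/\sqrt q$, where $q$ is the mass ratio. For constant coefficients we construct exact solutions, whose leading departure from the black hole chirp is given by Riemann's function $\sum_j\sin(j^2AT^2)/j^2$.

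## I. INTRODUCTION

Extreme mass ratio inspirals will allow gravitational-wave (GW) detectors to test whether massive dark objects have horizons [1]. One test relies on tidal heating. A black hole (BH) absorbs part of the radiation of its companion, and this changes the GW phase. For an object of reflectivity $\mathcal R$, the horizon flux is often multiplied by $1-|\mathcal R|^2$ [2,3]. Trapping inside the photonsphere has been argued to imitate absorption only if the echo delay rivals the inspiral time, $T\gtrsim M/q$ [4,5].

Frequency-domain calculations add a series of narrow resonances to this picture [5–7]. Sago and Tanaka [7] noticed that the flux averaged over frequency equals the BH flux, and identified a secular dephasing quadratic in the modulation. But an orbit driven by the stationary flux passes quickly through the peaks. When these are narrow enough, it experiences almost no heating.

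Cardoso and Duque [8] showed that stationarity itself can fail. The cavity fills on a timescale $T/Z$, where $Z$ is the transmission probability of the barrier. A resonance of width $\omega_I$ develops only if $\omega_I^2\gtrsim A$, with $A$ the rate of change of the wave frequency. Their evolutions used only the flux at infinity. They left open the inspiral including the energy stored in the cavity, and conjectured that it approaches the BH inspiral continuously as $T\to\infty$.

Here we solve this problem within the quasi-circular approximation, for small values of

$$
\Lambda=\frac{h}{T\sqrt A}. \tag{1}
$$

Theorem 1 shows that the cavity then exerts the secular torque of a horizon, and establishes the conjectured limit with a rate. Theorem 2 gives the leading correction, with explicit error bounds, when the coefficients are constant.

Several ingredients are known. The energy left in one rapidly crossed mode is a standard result for stellar tides [9], and resonant tides have been applied to exotic objects [10]. The distinction between fast and slow passage goes back to stellar dynamics [11], and backreaction on individual resonances has been studied for boson clouds [12]. For wormholes, the full stationary tidal response has no smooth BH limit, although a part of it does [13]. Our contribution is to control the nonlinear evolution through the whole spectrum, over a radiation-reaction time, while all previously excited modes continue to act on the orbit.

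## II. SETUP

### A. The theory

As in Ref. [8], a particle of mass $qM$ sources a massless scalar field outside an object of mass $M$. A harmonic $(l,m)$ with $m>0$ obeys

$$
(\partial_t^2-\partial_{r_*}^2+V)\Psi=S(t)\,\delta\big(r_*-r_{*p}(t)\big),\qquad S=S_0(r_p)e^{-i\phi}. \tag{2}
$$

Here $S_0$ is real, $\phi$ is $m$ times the orbital phase, and $\omega=\dot\phi$. We normalize the pair $\pm m$ so that its interaction Lagrangian is $2\,\mathrm{Re}(S^*\Psi)$. The particle then loses angular momentum at the rate $2m\,\mathrm{Im}(S^*\Psi)$.

Three approximations define the model.

1. The orbit is quasi-circular. Its radius and its angular momentum, denoted $-J(\omega)$, are the geodesic functions of $\omega$.
2. The torque that would act around a BH, including all other radiation, takes its usual adiabatic value $N(\omega)$. The BH chirp rate is $A=N/J'$.
3. The additional torque due to the interior is kept with its full memory, in a frequency band around the inspiral. A smooth cutoff $b(\sigma)$ removes frequencies that are never resonant.

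The first two are standard in adiabatic evolutions. The theorems below concern the resulting equation.

### B. The background

The object is static and spherical, with a Schwarzschild exterior. At frequency $\sigma$, let $\Psi_{\rm in}$ be the Schwarzschild solution that tends to $e^{-i\sigma r_*}$ at the horizon. The solution that is outgoing at infinity can be written as

$$
\Psi_{\rm up}=\Psi_{\rm in}^*+\mathcal R_b\Psi_{\rm in},\qquad |\mathcal R_b|^2=1-Z.
$$

In the exterior, the solution allowed by the object is $\Psi_{\rm in}+\mathcal R\Psi_{\rm in}^*$, with $|\mathcal R|\le1$. The interior enters only through the round-trip factor

$$
\rho=\mathcal R\mathcal R_b=\rho_0(\sigma)e^{i\sigma T},\qquad |\rho|\le\sqrt{1-Z}. \tag{3}
$$

This description covers both reflecting surfaces and the constant-density stars of Ref. [8].

## III. THE TORQUE OF TRAPPED RADIATION

### A. A scattering approach

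The interior solution equals $(1-\rho)\Psi_{\rm in}+\mathcal R\Psi_{\rm up}$. Since $G_{\rm BH}=(i/2\sigma)\Psi_{\rm in}(r_<)\Psi_{\rm up}(r_>)$, the Green function differs from that of a BH by [14]

$$
\delta G=\frac{i}{2\sigma}\frac{\rho}{1-\rho}\,U(r)U(r'),\qquad U=\frac{\Psi_{\rm up}}{\sqrt{\mathcal R_b}}. \tag{4}
$$

A stationary orbit therefore loses energy at the rate

$$
\mathcal F=\mathcal F_{\rm BH}+2\,\mathrm{Re}\frac{\mathcal H\rho}{1-\rho},\qquad \mathcal H=\tfrac12S_0^2U^2. \tag{5}
$$

The BH horizon flux in this harmonic is $\frac12S_0^2|\Psi_{\rm up}|^2=|\mathcal H|\sqrt{1-Z}$. We define $h=|\mathcal H|/\mathcal F_{\rm BH}$, which at low frequency is the horizon's share of the flux.

Now let the orbit evolve, starting with an empty cavity at $t=0$. A real retarded kernel equals $(i/\pi)\int d\sigma\,e^{-i\sigma u}\,\mathrm{Im}\,G(\sigma)$ at delays $u>0$. The additional torque is thus

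$$
\dot X=\frac{2m}{\pi}\,\mathrm{Re}\int d\sigma\,b\int_0^tdt'\,\mathrm{Im}\,\delta G\big(\sigma;r_p(t),r_p(t')\big)\,S^*(t)S(t')e^{-i\sigma(t-t')}. \tag{6}
$$

To integrate this, write $S_0U=g_1+ig_2$ with real $g_{1,2}(\sigma,\omega)$, and set

$$
g_{3,4}=g_1\pm g_2,\qquad W=\frac{mb}{2\pi\sigma}\frac{\rho}{1-\rho},
$$

$$
w_1=-w_2=\mathrm{Re}\,W,\qquad w_4=-w_3=\tfrac12\mathrm{Im}\,W.
$$

For values $g_c,\tilde g_c$ at two radii, $\mathrm{Re}[W(g_1+ig_2)(\tilde g_1+i\tilde g_2)]=\sum_cw_cg_c\tilde g_c$. Equation (6) is then a total derivative, and the balance law reads

$$
J(\omega(t))=J(\omega_0)+\int_0^tN(\omega)\,dt'+X(t), \tag{7}
$$

$$
X=\sum_{c=1}^4\int w_c(\sigma)|a_c(\sigma,t)|^2d\sigma,\qquad
a_c=\int_0^tg_c(\sigma,\omega(t'))\,e^{i[\sigma t'-\phi(t')]}dt'. \tag{8}
$$

The quantity $X$ is the angular momentum given to the field in excess of the BH value, whether it is still trapped or has escaped. The system is a locally Lipschitz differential equation for $J-X$, $\phi$ and the functions $a_c$. Its amplitudes grow at most linearly, so its solution exists and is unique.

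### B. Resonances and chirped oscillators

Until the end of Sec. IV C, we measure time in units of $A(\omega_0)^{-1/2}$ and torque in units of $N(\omega_0)$. Define

$$
n=\frac{\omega_0}{\sqrt{A(\omega_0)}}\propto q^{-1/2},\qquad \lambda=\ln(2+n),
$$

and assume $n\ge2$. In these units, $n$ is both the initial frequency and the radiation-reaction time.

We take $b$ to be supported in $[\omega_0/2,2\omega_0]$. We divide the $g_c$ by the value of $|S_0U|$ at $\sigma=\omega=\omega_0$ and compensate in $W$. This gives

$$
W=h\,\frac{\omega_0b}{\pi\sigma}\,\frac{\rho}{1-\rho}, \tag{9}
$$

with $h$ evaluated at $\omega_0$.

Away from the innermost stable orbit, the coefficients are smooth functions of $\omega/\omega_0$ and $\sigma/\omega_0$. There is therefore a constant $K$, independent of $q$ and of the interior, such that

$$
K^{-1}\le J',N\le K,\qquad n|J''|,\ n|N'|,\ n^i|\partial_\sigma^ib|,\ n^{i+j}|\partial_\sigma^i\partial_\omega^jg_c|\le K \tag{10}
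$$

for $i\le2$ and $j\le1$. We extend $J,N,g_c$ to all $\omega$ with these bounds. The solution is physical as long as $\omega$ stays in the original range, where $b=1$. The symbols $C$ and $O(\cdot)$ involve constants depending only on $K$.

Stored waves can exert a large instantaneous torque, so we cannot assume that $\dot\omega$ is close to $A$, or even positive. We work with the weaker property

$$
|X(t_2)-X(t_1)|\le d\,(1+t_2-t_1),\qquad 0\le t_1\le t_2\le t_*\le n, \tag{11}
$$

for a small number $d$. It will be proved in Sec. IV.

Set $X=0$ at negative times, let $\bar X(t)=\int_0^1X(t-u)\,du$, and define a smoothed frequency by $J(\bar\omega)=J(\omega)-X+\bar X$. Both $|X-\bar X|$ and $|\dot{\bar X}|$ are at most $2d$. Hence

$$
\omega-\bar\omega=O(d),\qquad \dot{\bar\omega}=A(\bar\omega)+O(d). \tag{12}
$$

For small $d$ we have $C^{-1}\le\dot{\bar\omega}\le C$, so $\bar\omega$ crosses each frequency at most once.

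Fix $\sigma$ in the band and drop the index $c$. Let

$$
\xi=\bar\omega-\sigma,\qquad p=\frac1{1+|\xi|},\qquad d'=d+\frac1n.
$$

Let $\chi=1$ if $\bar\omega(t_1)<\sigma\le\bar\omega(t_2)$, and $\chi=0$ otherwise.

**Lemma.** *If Eq. (11) holds with $d$ sufficiently small and $d\lambda\le1$, then*

$$
|a(t_2)|^2-|a(t_1)|^2=\chi\,\frac{2\pi g(\sigma,\sigma)^2}{A(\sigma)}
+O\Big(p(t_1)+p(t_2)+d'\!\int_{t_1}^{t_2}\!p\,dt+\chi\,[p(0)+d'\lambda]\Big). \tag{13}
$$

*Proof.* Define the Fresnel profile

$$
F(z)=-\mathrm{sgn}(z)\,e^{-i\pi/4}\int_0^\infty\exp\!\big(-e^{i\pi/4}|z|y-y^2/2\big)\,dy.
$$

Integration by parts gives $F'=1+izF$ for $z\ne0$. The integral also gives $|F|\le C/(1+|z|)$, $|F'|\le C/(1+z^2)$, and $F(0^-)-F(0^+)=\sqrt{2\pi}\,e^{-i\pi/4}$.

Put $\theta=\sigma t-\phi$, $\bar g=g(\sigma,\bar\omega)$, $A_\sigma=A(\sigma)$ and $B=\bar gA_\sigma^{-1/2}F(\xi/\sqrt{A_\sigma})$. For $\xi\neq0$,

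$$
e^{-i\theta}\frac{d}{dt}\big(e^{i\theta}B\big)=\bar g+\frac{\dot{\bar g}F}{\sqrt{A_\sigma}}+\frac{\dot\xi-A_\sigma}{A_\sigma}\,\bar gF'-i(\omega-\bar\omega)B.
$$

We have $\dot\xi-A_\sigma=O(d+|\xi|/n)$, $\dot{\bar g}=O(1/n)$, $g(\sigma,\omega)-\bar g=O(d/n)$ and $|\xi|\le Cn$. The right-hand side is therefore $g(\sigma,\omega)+O(d'p)$. Integrating, and accounting for the jump of $B$, we find

$$
a(t_2)-a(t_1)=\chi\,\alpha+O\Big(p(t_1)+p(t_2)+d'\!\int_{t_1}^{t_2}\!p\,dt\Big), \tag{14}
$$

where $|\alpha|^2=2\pi g(\sigma,\sigma)^2/A_\sigma$.

Since $\int_0^{t_*}p\,dt\le C\lambda$ and $a(0)=0$, it follows that $|a|\le C$. If $\chi=0$, Eq. (13) follows directly from Eq. (14). If $\chi=1$, apply Eq. (14) separately on $[0,t_1]$ and $[0,t_2]$ and take squared moduli. ∎

## IV. INSPIRALLING OBJECTS

### A. Evolution of the orbit

Let $\omega_{\rm BH}(t)$ solve Eq. (7) with $X=0$ and the same initial frequency.

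**Theorem 1.** *There are constants $c_0,C>0$, depending only on $K$, with the following property. Suppose that one of these conditions holds.*

*(a) For every interval $I$ and every $c$,*

$$
\int_I|w_c|\,d\sigma\le\eta\Big(|I|+\frac1T\Big),\qquad \Big|\int_Iw_c\,d\sigma\Big|\le\frac\eta T. \tag{15}
$$

*Set $\kappa=\eta\lambda$ and $\delta=\eta/T+\eta\lambda$, and assume $\delta\lambda\le c_0$.*

*(b) $T\ge2$ and $w_c=\sum_{j\ne0}w_{cj}(\sigma)e^{ij\sigma T}$, where the $w_{cj}$ are $C^2$ and supported in the band. Set*

$$
\|w_{cj}\|=\max_{i\le2}n^i\sup|\partial_\sigma^iw_{cj}|,\qquad H=\sum_{c,j}\|w_{cj}\|,\qquad \kappa=\delta=\frac HT,
$$

*and assume $\delta\le c_0$.*

*Then, for $0\le t\le n$,*

$$
|\omega(t)-\omega_{\rm BH}(t)|\le C\delta\,(1+\kappa t). \tag{16}
$$

Appendix A shows that Eq. (15) holds with $\eta=Ch\ln(4/Z_{\min})$ for any interior whose delay varies moderately over the band. Here $Z_{\min}$ is the smallest transmission probability in the band. Perfect reflectors are included.

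Removing the horizon flux would shift the frequency by an amount of order $ht$. By comparison, part (a) shows that the fraction of the heating missing after a radiation-reaction time is at most of order

$$
\Lambda+h+\frac1{\omega_0T}+\frac1n,
$$

up to logarithms. The third term measures the inverse number of modes in the band. No relation between the mode lifetimes and the chirp rate is needed.

Part (b) does not require small $h$. Take a fixed smooth $\rho_0$ with $\sup|\rho_0|<1$ and expand Eq. (9) geometrically. Then $H$ is finite and independent of $T$ and $q$. In ordinary units,

$$
\frac{|\omega-\omega_{\rm BH}|}{\omega_0}\le C\Big(\frac{H}{\omega_0T}+\frac{H^2}{A(\omega_0)T^2}\Big).
$$

This is the BH limit conjectured in Ref. [8]. It is reached for $T\gg M/\sqrt q$, when many echoes still return during the inspiral.

*Proof of Theorem 1.* In the next two subsections we show that Eq. (11) implies

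$$
|X(t_2)-X(t_1)|\le C_1\big[\delta+\kappa d\,(t_2-t_1)\big], \tag{17}
$$

with $C_1$ depending only on $K$. Choose $d=2C_1\delta$. Take $c_0$ small enough that $C_1\kappa\le1/2$ and that the smallness conditions on $d$ hold.

Equation (17) then gives Eq. (11) with $d/2$ in place of $d$. Equation (11) holds for small $t_*$, so by continuity it holds up to $t_*=n$. Thus $|X(t)|\le C\delta(1+\kappa t)$.

Finally, subtract the two balance laws. With $y=|J(\omega)-J(\omega_{\rm BH})|$,

$$
y(t)\le|X(t)|+\frac Cn\int_0^ty\,dt'.
$$

Gronwall's inequality gives Eq. (16). It remains to prove Eq. (17).

### B. Crossing resonances

Assume (a). Let $f\ge0$ be a function on the band whose superlevel sets are intervals. Applying the first bound in Eq. (15) to each of these sets gives

$$
\int|w_c|f\,d\sigma\le\eta\Big(\int_{\rm band}f\,d\sigma+\frac{\sup f}{T}\Big). \tag{18}
$$

We now integrate each term of Eq. (13) against $w_c$.

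The main term is supported on an interval, where $g_c(\sigma,\sigma)^2/A(\sigma)$ has bounded size and total variation. The second bound in Eq. (15) and an integration by parts show that it contributes $O(\eta/T)$.

Each of $p(0),p(t_1),p(t_2)$, as a function of $\sigma$, has a single peak, supremum at most $1$, and integral $O(\lambda)$. By Eq. (18), they contribute $O(\delta)$.

The remaining terms are $d'\lambda\chi$ and

$$
d'\int_{t_1}^{t_2}p\,dt\le Cd'\int_{\bar\omega(t_1)}^{\bar\omega(t_2)}\frac{dz}{1+|z-\sigma|}.
$$

Both are bounded by single-peaked functions with supremum $O(d'\lambda)=O(1)$ and integral $O(d'\lambda(t_2-t_1))$. They contribute at most $C\eta[1/T+\lambda d'(t_2-t_1)]$. Since $\eta\lambda(t_2-t_1)/n\le\delta$, Eq. (17) follows.

### C. Long delays

Assume (b). Differentiating Eq. (8) gives

$$
\dot X=2\,\mathrm{Re}\int_0^tdu\,k\big(u;\omega(t),\omega(t-u)\big)\,e^{i\Theta},\qquad \Theta=\phi(t)-\phi(t-u), \tag{19}
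$$

where $k(u;\omega,\omega')=\sum_c\int w_c\,g_c(\sigma,\omega)g_c(\sigma,\omega')e^{-i\sigma u}d\sigma$. Two integrations by parts in $\sigma$ show that

$$
|k|+n|\partial_\omega k|+n|\partial_{\omega'}k|\le C\hat k(u),\qquad
\hat k=\sum_{c,j}\frac{n\|w_{cj}\|}{(1+n|u-jT|)^2}.
$$

This majorant satisfies $\int\hat k\,du\le2H$ and $\int_0^{T/2}\hat k\,du\le2H/(nT)$. Delays $u\le T/2$ therefore contribute at most $CH/T$ to $X(t_2)-X(t_1)$.

For $u>T/2\ge1$, let $\zeta=\bar\omega(t)-\bar\omega(t-u)$. By Eq. (12), $\zeta\ge u/C$, $\dot\zeta=O(d+u/n)$ and $\dot\Theta=\zeta+O(d)$. Hence

$$
e^{i\Theta}=\frac1{i\zeta}\frac{d}{dt}e^{i\Theta}+O(d/u).
$$

Replacing $\omega$ by $\bar\omega$ in $k$ costs $O(\hat kd/n)$, which is $O(\hat kd/u)$ because $u\le n$. After this replacement, the time derivative of $k/\zeta$ is $O(\hat kd'/u)$.

Now integrate by parts in $t$ over $[\max(t_1,u),t_2]$. The result is bounded by $C\hat k(u)[1+d(t_2-t_1)]/u$. Integrating over $u>T/2$ gives Eq. (17). ∎

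Physically, an echo returns with an earlier frequency. It beats against the orbit and does almost no net work, so the energy sent inwards is not recovered.

### D. The steady inspiral

To find the leading correction, we return to ordinary units, freeze the slowly varying coefficients, and remove the cutoff. The $j$th term of $\rho/(1-\rho)$ then contributes a delta function at $u=jT$ in Eq. (19). For an inspiral extending into the remote past,

$$
\ddot\phi=A+2\,\mathrm{Re}\,\beta\sum_{j\ge1}\rho_0^{\,j}\,e^{i[\phi(t)-\phi(t-jT)]},\qquad \beta=\frac{A\mathcal H}{\mathcal F_{\rm BH}}. \tag{20}
$$

Note that $|\beta|=hA$. This is the familiar correspondence between equally spaced modes and delayed feedback [15].

**Theorem 2.** *Let $\beta\neq0$, $|\rho_0|<1$ and $\bar A>0$. Set $\epsilon=\bar AT^2$, and suppose that $\mu=|\beta|/(\bar AT)^2\le1/20$. Then, for a value of $A$ depending continuously on $\bar A$, Eq. (20) has a solution*

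$$
\phi=\tfrac12\bar At^2+\psi(\bar ATt),
$$

*where $\psi$ is $2\pi$-periodic and $|\psi|\le6\mu$. The deficit $D=(A-\bar A)/|\beta|$ satisfies*

$$
|D-2\mu R(\epsilon)|\le400\,\mu^2s(\epsilon), \tag{21}
$$

*where*

$$
R(\epsilon)=\sum_{j\ge1}|\rho_0|^{2j}\frac{\sin(j^2\epsilon)}{j^2},\qquad s(\epsilon)=\min\Big\{\frac{\pi^2}{3},\,2\sqrt{2\epsilon}\Big\}. \tag{22}
$$

The proof is in Appendix B. The constants are uniform as $|\rho_0|\to1$, when $R$ becomes Riemann's function. The leading term has three regimes.

**Slow passage, $\epsilon\ll(1-|\rho_0|)^2$.** Here $2\mu R\simeq2h|\rho_0|^2/(1-|\rho_0|^2)$. This is the stationary quadratic effect of Ref. [7]. For narrow modes $\omega_I\simeq(1-|\rho_0|)/T$, so the regime is $A\ll\omega_I^2$, the condition of Ref. [8].

**Fast passage, $(1-|\rho_0|)^2\ll\epsilon\ll1$.** The series is a Riemann sum for $\sqrt\epsilon\int_0^\infty y^{-2}\sin y^2\,dy=\sqrt{\pi\epsilon/2}$. Thus

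$$
D\simeq\sqrt{2\pi}\,\Lambda, \tag{23}
$$

with a relative error $O(\mu)$ from Eq. (21). The chirp cuts off the divergence of the stationary result. This also shows that the linear dependence on $\Lambda$ in Theorem 1(a) is the correct one.

**Long delays, $\epsilon\gtrsim1$.** Here $D=O(\mu)$, which vanishes as $T^{-2}$ uniformly in the reflectivity.

The stationary approximation gives a very different answer for good reflectors. Take $0<\beta<A$, neglecting interference with the direct wave. Then

$$
\dot\omega=A-\beta+\beta\,\frac{1-|\rho|^2}{|1-\rho|^2}.
$$

As $|\rho_0|\to1$, the last term tends to zero for almost every $\omega$. By dominated convergence, the time $\int d\omega/\dot\omega$ tends to its value with no heating, so $D\to1$. In the same limit, Theorem 2 gives $|D|\le22\mu s(\epsilon)$, since $|R|\le s$.

## V. CONSEQUENCES FOR GRAVITATIONAL-WAVE PHYSICS

We derived Eq. (7) for a scalar field. For the following estimates we assume that it also holds for GWs, with $S_0U$ replaced by the corresponding source integral.

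Let $v^2=M/r_p$. At leading order, the quadrupole has $h=v^8$ [16], $M\omega=2v^3$, $M^2A=\frac{192}{5}qv^{11}$ and $Z=\frac{256}{225}(M\omega)^6$ [8]. Therefore

$$
\Lambda\simeq0.16\,\frac{v^{5/2}}{\sqrt q}\,\frac MT. \tag{24}
$$

Consider a perfect reflector with $T=400M$, typical of a Planck-scale surface, and an orbit at $r_p=10M$. The different criteria compare as follows.

| Criterion | Condition | Mass ratio |
|---|---|---|
| The resonance builds up [8] | $\omega_I^2\gtrsim A$ | $q\lesssim10^{-16}$ |
| The first echo returns too late [4,5] | $T\gtrsim\omega/A$ | $q\gtrsim1$ |
| The cavity never fills [8] | $T/Z\gtrsim\omega/A$ | $q\gtrsim10^{-7}$ |
| The cavity supplies the horizon torque | $\Lambda\ll1$ | $q\gg5\times10^{-10}$ |

These are scaling estimates, without constants or logarithms. The last criterion contains no $Z$. The failure of a resonance to build up therefore does not make it irrelevant to the orbit.

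Theorem 2 also gives a bound with explicit constants. For $q=2\times10^{-4}$ we have $\epsilon\simeq3.9\times10^{-3}$ and $\mu\simeq0.026$, so $|D|<0.06$. In this steady inspiral, a lossless object supplies the horizon torque to within 6%. The leading term in $D$ is 0.4%.

The torque is delivered in steps, and only about five modes lie between $10M$ and the innermost stable orbit. Freezing the coefficients is thus only illustrative in this example. The steps produce the phase oscillation emphasized in Ref. [7], which remains a signature of the cavity.

## VI. DISCUSSION

Radiation need not be destroyed in order to remove energy from an orbit. It is enough that it returns after the orbital frequency has changed. In the regimes covered by Theorem 1, the secular dephasing attributed to a missing horizon is largely restored to its BH value by the trapped field.

Tests that multiply the horizon flux by $1-|\mathcal R|^2$ therefore do not describe such cavities. For good reflectors, neither do evolutions based on the stationary flux. Frequency-domain results for weak reflectors with $\omega_I^2\gg A$ lie in the slow-passage regime, and we find no reason to revise them.

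Our results have limits. They are theorems about Eqs. (7) and (20), and we have not derived these from the gravitational self-force. We have not evaluated the constants in Theorem 1, nor proved the stability of the steady solution. Spin, eccentricity and nonlinearities of the trapped field are omitted. We also have no general result for $\Lambda\gtrsim1$, where a single mode can push the orbit out of resonance, as it does in boson clouds [12].

## APPENDIX A: THE SPECTRAL BOUNDS

Write $\rho=e^{i\Phi(\sigma)}$ with complex $\Phi$, and assume

$$
|\Phi'-T|\le T/2,\qquad n|\Phi''|\le KT.
$$

This allows a frequency-dependent delay and reflectivity. By Eq. (9), $w_c=\mathrm{Re}[f\rho/(1-\rho)]$ with $|f|+n|f'|\le Ch$. Let $L=\ln(4/Z_{\min})$.

Equation (3) gives $1-|\rho|\ge Z_{\min}/2$, so $|\log(1-\rho)|\le CL$. Moreover,

$$
\frac{\rho}{1-\rho}=\frac{i}{\Phi'}\frac{d}{d\sigma}\log(1-\rho).
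$$

On the band, $f/\Phi'$ has size and total variation at most $Ch/T$. One integration by parts gives the second bound in Eq. (15), with $\eta=ChL$. This is a quantitative form of the averaging property found in Ref. [7].

For the first bound, use

$$
|1-\rho|\ge C^{-1}\big[Z_{\min}+\mathrm{dist}(\mathrm{Re}\,\Phi,2\pi\mathbb Z)\big].
$$

Since $T/2\le\mathrm{Re}\,\Phi'\le3T/2$, each period of $\mathrm{Re}\,\Phi$ contributes at most $ChL/T$ to $\int|w_c|\,d\sigma$. An interval $I$ meets at most $C(1+T|I|)$ periods, which proves the bound.

## APPENDIX B: PROOF OF THEOREM 2

Let $x=\bar ATt$, and define

$$
z_j=\frac{\beta}{|\beta|}\rho_0^{\,j}e^{-ij^2\epsilon/2},\qquad \Delta_j(x)=\psi(x)-\psi(x-j\epsilon),
$$

$$
Q[\psi]=2\,\mathrm{Re}\sum_{j\ge1}z_je^{ijx}e^{i\Delta_j}.
$$

Denote Fourier coefficients by $\psi_k$, $Q_k$ and $[\,\cdot\,]_k$. Equation (20) is equivalent to

$$
\psi''=\mu(Q-Q_0),\qquad D=-Q_0.
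$$

**Existence.** We seek a fixed point of $\psi_k\mapsto-\mu Q_k[\psi]/k^2$, for $k\ne0$. We work with real functions of zero mean satisfying $\|\psi\|\equiv\sum_k|\psi_k|\le0.3$.

For every $j$, $|[\Delta_j]_k|\le2|\psi_k|$. Expanding the exponential shows that the coefficients of $e^{i\Delta_j}-1$ are bounded by an even sequence, independent of $j$, with sum $e^{2\|\psi\|}-1$. In $Q_k$, this sequence is sampled at the distinct indices $k\pm j$. Since $|z_j|\le1$,

$$
|Q_k[\psi]-Q_k[0]|\le e^{2\|\psi\|}-1,\qquad |Q_k[0]|\le1.
$$

Applying the same argument to the derivative along the segment between two functions gives

$$
|Q_k[\psi]-Q_k[\tilde\psi]|\le2e^{0.6}\|\psi-\tilde\psi\|.
$$

Now $\sum_{k\ne0}k^{-2}=\pi^2/3$ and $(\pi^2/3)e^{0.6}<6$. The map therefore takes values in $\|\psi\|\le6\mu\le0.3$, and has Lipschitz constant at most $12\mu\le0.6$. It has a fixed point, which depends continuously on the parameters. Because $|\rho_0|<1$, $Q$ is continuous and $\psi$ is twice differentiable.

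Put $y=2\|\psi\|\le12\mu\le0.6$. Using $e^y-1\le1.38y$, we obtain

$$
|\psi_k|\le\frac{1.83\mu}{k^2},\qquad \Big|\psi_{-j}+\frac{\mu z_j^*}{j^2}\Big|\le\frac{17\mu^2}{j^2}. \tag{B1}
$$

**The mean chirp.** Expand

$$
Q_0=2\,\mathrm{Re}\sum_{j\ge1}z_j\sum_{\nu\ge1}\frac{i^\nu}{\nu!}\,[\Delta_j^\nu]_{-j}.
$$

Let $m_j=\min(2/j^2,\epsilon)$. Comparison with $\sum_j2/j^2$ and with $\int_0^\infty\min(2/x^2,\epsilon)\,dx$ gives $\sum_jm_j\le s(\epsilon)$.

For $\nu=1$, we have $[\Delta_j]_{-j}=\psi_{-j}(1-e^{ij^2\epsilon})$. Replacing $\psi_{-j}$ by $-\mu z_j^*/j^2$ gives exactly $-2\mu R(\epsilon)$. By Eq. (B1), the error is at most $34\mu^2s$.

For $\nu\ge2$, each term of the convolution has at least one factor with $|k|\ge j/\nu$. That factor obeys

$$
|[\Delta_j]_k|\le1.83\mu\,\frac{\min(2,|k|j\epsilon)}{k^2}\le1.83\mu\,\nu^2m_j.
$$

There are $\nu$ choices for its position, and the remaining factors sum to at most $y^{\nu-1}$. Furthermore,

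$$
\sum_{\nu\ge2}\frac{\nu^3y^{\nu-1}}{\nu!}=(1+3y+y^2)e^y-1\le8y\qquad(0\le y\le0.6).
$$

These terms therefore contribute at most $2(1.83)(96)\mu^2s<352\mu^2s$. Adding the two errors proves Eq. (21). ∎
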